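\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\La}{\Lambda}
\newcommand{\Lmin}{\Lambda^{\min}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Spec}{\operatorname{Sp}}
\newcommand{\clsp}{\overline{\operatorname{span}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The $C^*$-algebras of arbitrary higher-rank graphs}
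\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05}
\keywords{higher-rank graph; finite alignment; uniqueness theorem}

\begin{abstract}
We remove the hypothesis of finite alignment from the uniqueness theorems of Raeburn, Sims and Yeend. We give Cuntz-Krieger relations for every $k$-graph, and show that a homomorphism of the resulting algebra is injective if and only if, at each vertex, the vertex projection survives and at most $k$ commuting unitaries keep their full joint spectrum. The gauge-invariant and Cuntz-Krieger uniqueness theorems follow. We also determine exactly when two Cuntz-Krieger families generate canonically isomorphic $C^*$-algebras. Our relations involve strongly convergent sums, and we exhibit a $2$-graph for which no polynomial relations yield either uniqueness theorem.
\end{abstract}

\maketitle

\section{Introduction}

Kumjian and Pask introduced $k$-graphs as combinatorial models for higher-rank Cuntz-Krieger algebras \cite{KP}. Much of the usefulness of these models comes from two theorems which say that a family of partial isometries satisfying the Cuntz-Krieger relations generates a faithful copy of the graph algebra. Both require the vertex projections to be nonzero. The gauge-invariant uniqueness theorem asks in addition for a compatible action of $\TT^k$, and the Cuntz-Krieger uniqueness theorem asks that the graph be aperiodic.

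Raeburn, Sims and Yeend proved both theorems for the \emph{finitely aligned} $k$-graphs, in which two paths have only finitely many minimal common extensions \cite{RSY}. The restriction comes from the relation
\begin{equation}\label{eq:nica}
t_\lambda^*t_\mu=\sum_{(\alpha,\beta)\in\Lmin(\lambda,\mu)}t_\alpha t_\beta^*,
\end{equation}
which has one summand for each such extension. When the sums are finite, the graph algebra is spanned by the elements $t_\lambda t_\mu^*$ and its core is AF, and the proofs in \cite{RSY} rest on these two facts. Our aim is to prove uniqueness theorems for all $k$-graphs, where neither fact is available.

We first recall what has been done since \cite{RSY}. For finitely aligned $k$-graphs, Lewin and Sims gave a condition on finite paths which is necessary and sufficient for the Cuntz-Krieger uniqueness theorem \cite{LS}. For row-finite $k$-graphs without sources, Brown, Nagy and Reznikoff dispensed with aperiodicity by showing that injectivity can be tested on the abelian \emph{cycline subalgebra} \cite{BNR}, and Starling has recently extended this to finitely aligned $k$-graphs \cite[Theorem~5.1]{St}. Beyond finite alignment there are three approaches. Spielberg associates a groupoid and a Cuntz-Krieger algebra to every left cancellative small category, and presents the algebra by polynomial relations \cite{Sp}. His groupoid need not be Hausdorff, and the general theorems for such groupoids detect ideals only in the reduced algebra, and only modulo the singular ideal \cite{KM,CN1,St}. Jones obtains Hausdorff groupoids by working with the finitely aligned part of a $k$-graph \cite{J}. Sehnem associates a covariance algebra to every product system over a submonoid of a group, and hence to every $k$-graph, and proves a gauge-invariant uniqueness theorem for it \cite{Se1}. In place of explicit relations, her definition requires representations to vanish on an ideal specified by a limit of operator norms.

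Here we keep \eqref{eq:nica}, read it in the strong operator topology, and enlarge the last relation of \cite{RSY} so that it applies to certain infinite sets of paths. Every $k$-graph $\La$ has a universal such family $\{s_\lambda\}$, and the algebra $C^*(\La)$ which it generates is that of \cite{RSY} when $\La$ is finitely aligned. The periodicity of $\La$ at a vertex $v$ is recorded by a subgroup $\Per(v)$ of $\ZZ^k$, and a basis for this group gives at most $k$ commuting unitaries in $s_vC^*(\La)s_v$. Our main theorem (Theorem~\ref{thm:main}) says that a homomorphism $\pi$ of $C^*(\La)$ is injective if and only if, for each $v$, the projection $\pi(s_v)$ is nonzero and the images of these unitaries have full joint spectrum. There is no hypothesis on $\La$. We deduce that the gauge-invariant uniqueness theorem holds for every $k$-graph, and that the Cuntz-Krieger uniqueness theorem holds precisely for the aperiodic ones.

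Theorem~\ref{thm:main} contains the uniqueness theorems for $k$-graphs in \cite{RSY,LS,BNR,St}, and for $k=1$ it is Szyma\'nski's theorem \cite{Sz}. Already for row-finite $k$-graphs it replaces injectivity on the cycline subalgebra by one spectral condition at each vertex. The algebra $C^*(\La)$ turns out to be Sehnem's covariance algebra, so what is new in our gauge-invariant theorem is that it holds for explicit relations.

Two further questions then arise, and we answer both. The first is when two arbitrary families, neither assumed faithful, generate the same algebra. Theorem~\ref{thm:spectrum} shows that a certain set of joint approximate eigenvalues is a complete invariant. The second is whether better-chosen relations would avoid the infinite sums. Theorem~\ref{thm:nogo} gives an aperiodic $2$-graph with six vertices for which both uniqueness theorems fail for every system of polynomial Cuntz-Krieger relations, and in particular for Spielberg's.

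\smallskip

Section~\ref{sec:families} sets up the relations and constructs families from spaces of paths. In Section~\ref{sec:core} we show that a homomorphism which is nonzero on the vertex projections is injective on the core. The core need not be AF, or even exact, so we cannot approximate it by finite-dimensional subalgebras. We use a Wold decomposition to compute norms from finite-dimensional compressions instead. Section~\ref{sec:uniqueness} contains the uniqueness theorems and a characterisation of simplicity, and Section~\ref{sec:spectrum} the complete invariant.

There are two appendices. Appendix~\ref{app:poly} contains the examples which rule out simpler relations, and Appendix~\ref{app:compare} matches $C^*(\La)$ with the algebras of \cite{RSY} and \cite{Se1}.

\section{Zigzags and Cuntz-Krieger families}\label{sec:families}

We write $e_1,\dots,e_k$ for the generators of $\NN^k$, and $\le$ and $\vee$ for the coordinatewise order and maximum on $\ZZ^k$. A \emph{$k$-graph} is a nonempty countable category $\La$ with a functor $d:\La\to\NN^k$ such that, whenever $d(\lambda)=m+n$, the morphism $\lambda$ has exactly one factorisation $\lambda=\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. We then call $\mu$ an \emph{initial segment} of $\lambda$, and $\lambda$ an \emph{extension} of $\mu$. Morphisms are called paths, $\La^n:=d^{-1}(n)$, the elements of $\La^0$ are the vertices, and $r,s:\La\to\La^0$ are the range and source maps. Products of sets of paths consist of all the composites which are defined; thus $\lambda\La$ is the set of extensions of $\lambda$, and $\La v=s^{-1}(v)$. As in \cite{RSY},
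\[
\Lmin(\lambda,\mu):=\{(\alpha,\beta):\lambda\alpha=\mu\beta\in\La^{d(\lambda)\vee d(\mu)}\}.
\]
This set is empty exactly when $\lambda\La\cap\mu\La=\emptyset$, and $\La$ is \emph{finitely aligned} if it is always finite. Throughout, $\La$ is an arbitrary $k$-graph, and homomorphisms and representations of $*$-algebras preserve adjoints.

We identify a path $\lambda$ with the bijection $\mu\mapsto\lambda\mu$ of $s(\lambda)\La$ onto $\lambda\La$, and write $\lambda^{-1}$ for the inverse bijection. The next notion is Spielberg's \cite{Sp}.

\begin{dfn}
A \emph{zigzag} is a nonempty partial bijection of $\La$ which is a finite composite of maps $\lambda$ and $\lambda^{-1}$. We write $\Zz$ for the countable set of zigzags, and $\CC\Zz$ for the $*$-algebra with basis $\Zz$ in which the product is composition, the empty map is $0$, and $\zeta^*=\zeta^{-1}$.
\end{dfn}

Each zigzag $\zeta$ has a source $s(\zeta)$ and a range $r(\zeta)$ in $\La^0$, and maps a subset of $s(\zeta)\La$ into $r(\zeta)\La$. It also has a degree $d(\zeta)\in\ZZ^k$. If $\lambda\in\dom\zeta$ and $\mu\in s(\lambda)\La$, then
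\[
\lambda\mu\in\dom\zeta,\qquad \zeta(\lambda\mu)=\zeta(\lambda)\mu,\qquad d(\zeta(\lambda))=d(\zeta)+d(\lambda).
\]
Indeed, these properties hold for the generators and pass to composites. In particular, $\zeta\lambda=\zeta(\lambda)$ in $\CC\Zz$ when $\lambda\in\dom\zeta$. We write $\Zz v$ for the zigzags with source $v$, and $\CC\Zz_0$ for the span of the zigzags of degree $0$.

\begin{lemma}\label{lem:base}
For each $\zeta\in\Zz$ there are unique $n(\zeta)\in\NN^k$ and $B(\zeta)\subset\La^{n(\zeta)}$ such that $\dom\zeta=B(\zeta)\La$. If $\La$ is finitely aligned, then $B(\zeta)$ is finite.
\end{lemma}

\begin{proof}
The set $B(\zeta)$ must consist of the paths in $\dom\zeta$ with no proper initial segment in $\dom\zeta$, so it is unique. Every zigzag is obtained from a vertex by composing repeatedly on the left with paths and their inverses, so we can argue by induction. We have $B(v)=\{v\}$, and $B(\mu\zeta)=B(\zeta)$ if $\mu\zeta\ne0$. If $\mu^{-1}\zeta\neq0$, then the factorisation property shows that we can take
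\begin{equation}\label{eq:base}
B(\mu^{-1}\zeta)=\{\beta\alpha':\beta\in B(\zeta),\ (\alpha,\alpha')\in\Lmin(\mu,\zeta(\beta))\},
\end{equation}
and that $\mu^{-1}\zeta$ sends $\beta\alpha'$ to $\alpha$. All the paths in \eqref{eq:base} have degree $n(\zeta)\vee(d(\mu)-d(\zeta))$. The last assertion follows from the same induction.
\end{proof}

We call $Y\subset\Zz v$ \emph{exhaustive} if every path in $v\La$ has an extension in $\bigcup_{\zeta\in Y}\dom\zeta$.

\begin{dfn}\label{dfn:CK}
A \emph{Toeplitz $\La$-family} is a collection $t=\{t_\lambda:\lambda\in\La\}$ of partial isometries on a Hilbert space such that
\begin{itemize}
\item[(i)] the $t_v$ for $v\in\La^0$ are mutually orthogonal projections;
\item[(ii)] $t_\lambda t_\mu=t_{\lambda\mu}$ when $s(\lambda)=r(\mu)$; and
\item[(iii)] $t_\lambda^*t_\mu=\sum_{(\alpha,\beta)\in\Lmin(\lambda,\mu)}t_\alpha t_\beta^*$ for all $\lambda,\mu\in\La$.
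\end{itemize}
It is a \emph{Cuntz-Krieger $\La$-family} if in addition
\begin{itemize}
\item[(iv)] $\prod_{\zeta\in Y}\big(t_v-\sum_{\beta\in B(\zeta)}t_\beta t_\beta^*\big)=0$ for all $v\in\La^0$ and all finite exhaustive $Y\subset\Zz v$.
\end{itemize}
The sums are taken in the strong operator topology.
\end{dfn}

\begin{rmk}
Relation (iii) is Fowler's Nica covariance \cite{F}, in the form found in \cite{RS}. By the next lemma, (iv) is Exel's tightness condition \cite{Ex} for the zigzags, which is also used in \cite{Sp}. The point of Definition~\ref{dfn:CK} is to impose the two together.
\end{rmk}

\begin{lemma}\label{lem:rep}
Let $t$ be a Toeplitz family. Then $\lambda\mapsto t_\lambda$ extends to a representation $a\mapsto t_a$ of $\CC\Zz$, and
\begin{equation}\label{eq:tzeta}
t_\zeta=\sum_{\beta\in B(\zeta)}t_{\zeta(\beta)}t_\beta^*\quad\text{for }\zeta\in\Zz.
\end{equation}
A representation $\rho$ of $\CC\Zz$ on Hilbert space arises in this way if and only if
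\begin{equation}\label{eq:spatial}
\rho(\zeta^{-1}\zeta)=\sum_{\beta\in B(\zeta)}\rho(\beta\beta^{-1})\quad\text{for all }\zeta\in\Zz.
\end{equation}
\end{lemma}

\begin{proof}
When $d(\lambda)=d(\mu)$, relation (iii) says that $t_\lambda^*t_\mu=\delta_{\lambda,\mu}t_{s(\lambda)}$. So the summands in \eqref{eq:tzeta} are partial isometries with orthogonal initial spaces and orthogonal final spaces, and we may use \eqref{eq:tzeta} to define $t_\zeta$. Relations (i) and (ii) give $t_\mu t_\zeta=t_{\mu\zeta}$, and (iii) and \eqref{eq:base} give $t_\mu^*t_\zeta=t_{\mu^{-1}\zeta}$. By induction, every word in the $t_\lambda$ and $t_\lambda^*$ is the operator attached to the corresponding composite of maps $\lambda$ and $\lambda^{-1}$. Hence we have a representation. It satisfies \eqref{eq:spatial} because $B(\zeta^{-1}\zeta)=B(\zeta)$.

Conversely, the operators $\rho(\lambda)$ always satisfy (i) and (ii), and they satisfy (iii) when $\lambda^{-1}\mu=0$. Otherwise we obtain (iii) by taking $\zeta=\lambda^{-1}\mu$ in \eqref{eq:spatial} and multiplying on the left by $\rho(\zeta)$.
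\end{proof}

Thus $t$ generates the $C^*$-algebra $C^*(t):=\clsp\{t_\zeta:\zeta\in\Zz\}$. The elements $\zeta^{-1}\zeta$ are commuting projections in $\CC\Zz$. For finite $Y\subset\Zz v$ we define the \emph{gap projection}
\[
Q_v^Y:=v\prod_{\zeta\in Y}(v-\zeta^{-1}\zeta)\in\CC\Zz.
\]
Then $\zeta Q_v^Y=0$ for $\zeta\in Y$, and (iv) says that $t$ annihilates $Q_v^Y$ when $Y$ is exhaustive.

For $a\in\CC\Zz$, the norms $\|t_a\|$ are bounded by the $\ell^1$-norm of $a$, and direct sums of Cuntz-Krieger families are Cuntz-Krieger families. A suitable direct sum $\{s_\lambda\}$ therefore satisfies $\|t_a\|\le\|s_a\|$ for all $a$ and all Cuntz-Krieger families $t$. We define $C^*(\La)$ to be the $C^*$-algebra generated by $\{s_\lambda\}$. Each Cuntz-Krieger family $t$ gives a homomorphism $\pi_t$ of $C^*(\La)$ with $\pi_t(s_\lambda)=t_\lambda$. A general homomorphism need not preserve strong sums, and so need not have the form $\pi_t$; our uniqueness theorems apply to all homomorphisms.

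To construct families we model finite and infinite paths by filters, as in \cite{BSV}. A \emph{filter} is a nonempty set $x\subset\La$ which contains the initial segments of each of its elements, and a common extension of any two. It contains at most one path of each degree, and exactly one vertex $r(x)$. Let $W$ be the set of filters. We say that $\zeta$ is \emph{defined at} $x$ if $x$ meets $\dom\zeta$. Then every element of $x$ has an extension in $x\cap\dom\zeta$, and the initial segments of the paths in $\zeta(x\cap\dom\zeta)$ form a filter $\zeta x$. The composite $\eta\zeta$ is defined at $x$ exactly when $\zeta$ is defined at $x$ and $\eta$ is defined at $\zeta x$, and then $(\eta\zeta)x=\eta(\zeta x)$. Also $\zeta^{-1}(\zeta x)=x$.

For each invariant set $X\subset W$ we therefore have a representation of $\CC\Zz$ on $\ell^2(X)$ given by
\[
S^X_\zeta e_x:=\begin{cases}e_{\zeta x}&\text{if $\zeta$ is defined at $x$,}\\0&\text{otherwise.}\end{cases}
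\]
A filter which meets $\dom\zeta$ contains exactly one element of $B(\zeta)$. So \eqref{eq:spatial} holds, and $S^X$ is a Toeplitz family.

\begin{dfn}
A path $\lambda$ \emph{decides} $\zeta$ if either $\lambda\in\dom\zeta$ or $\lambda\La\cap\dom\zeta=\emptyset$. A filter $x$ is a \emph{boundary path} if every zigzag is decided by some element of $x$. We write $\Omega$ for the set of boundary paths.
\end{dfn}

Every path has an extension which decides a given $\zeta$, and if $\lambda$ decides $\zeta$ then so do its extensions. Hence a boundary path contains a single path which decides any finitely many given zigzags.

\begin{prop}\label{prp:boundary}
The set $\Omega$ is invariant, and $S:=S^\Omega$ is a Cuntz-Krieger family with $S_v\neq0$ for all $v$. In particular, every $s_v$ is nonzero.
\end{prop}

\begin{proof}
Suppose that $\eta$ is defined at $x\in\Omega$, and let $\zeta\in\Zz$. Choose $\lambda\in x\cap\dom\eta$ which decides $\zeta\eta$ (this is no restriction if $\zeta\eta=0$). Then $\eta(\lambda)\in\eta x$ decides $\zeta$. So $\Omega$ is invariant.

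List $\Zz$ as $\zeta_1,\zeta_2,\dots$. Starting from $\lambda_0=v$, choose an extension $\lambda_j$ of $\lambda_{j-1}$ which decides $\zeta_j$. The initial segments of the $\lambda_j$ form a boundary path with range $v$, so $S_v\neq0$.

Finally, let $Y\subset\Zz v$ be finite and exhaustive, and let $x\in\Omega$ have range $v$. Some $\lambda\in x$ decides every element of $Y$. Since $Y$ is exhaustive, $\lambda\in\dom\zeta$ for some $\zeta\in Y$, and then $(S_v-S_\zeta^*S_\zeta)e_x=0$. This gives (iv).
\end{proof}

\section{Analysis of the core}\label{sec:core}

If $t$ is a Cuntz-Krieger family and $z\in\TT^k$, then so is $\{z^{d(\lambda)}t_\lambda\}$. Hence there is a strongly continuous \emph{gauge action} $\gamma$ of $\TT^k$ on $C^*(\La)$ with $\gamma_z(s_\zeta)=z^{d(\zeta)}s_\zeta$. Averaging over $\gamma$ gives a faithful conditional expectation $\Phi$ onto the \emph{core}
\[
C^*(\La)^\gamma=\clsp\{s_\zeta:d(\zeta)=0\}.
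\]

\begin{theorem}\label{thm:core}
Let $\La$ be a $k$-graph, and let $\rho$ be a homomorphism of $\CC\Zz$ into a $C^*$-algebra with $\rho(v)\ne0$ for all $v\in\La^0$. Then $\|s_a\|\le\|\rho(a)\|$ for all $a\in\CC\Zz_0$. In particular, a homomorphism of $C^*(\La)$ which is nonzero on every $s_v$ is injective on the core.
\end{theorem}

We deduce this from a comparison result which we shall need again in Section~\ref{sec:spectrum}. For finitely aligned $k$-graphs, gap projections play the same role in \cite{Si}.

\begin{prop}\label{prp:compare}
Let $t$ be a Toeplitz family, and let $\rho$ be a homomorphism of $\CC\Zz$ into a $C^*$-algebra. Suppose that $\rho(Q)\neq0$ for every gap projection $Q$ with $t_Q\ne0$. Then $\|t_a\|\le\|\rho(a)\|$ for all $a\in\CC\Zz_0$.
\end{prop}

The proof uses a Wold decomposition of a kind familiar from the theory of Nica-covariant representations \cite{F}. Suppose that $t$ acts on $H$, and put $P_n:=\sum_{\lambda\in\La^n}t_\lambda t_\lambda^*$.

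\begin{lemma}\label{lem:wold}
Fix $N\in\NN^k$. For $0\le n\le N$ and $w\in\La^0$, let
\[
\Delta_n:=\prod_{\{i\,:\,n_i<N_i\}}(1-P_{e_i})\quad\text{and}\quad K_{n,w}:=t_w\Delta_nH.
\]
Then $P_0H$ is the orthogonal direct sum of the spaces $t_\mu K_{d(\mu),s(\mu)}$ for $d(\mu)\le N$.
\end{lemma}

\begin{proof}
Relation (iii) gives $t_\lambda t_\lambda^*t_\mu t_\mu^*=\sum_{(\alpha,\beta)\in\Lmin(\lambda,\mu)}t_{\lambda\alpha}t_{\lambda\alpha}^*$, and summing over $\lambda\in\La^m$ and $\mu\in\La^n$ gives $P_mP_n=P_{m\vee n}$. For each $i$ we therefore have an orthogonal decomposition
\[
P_0=P_{N_ie_i}+\sum_{j=0}^{N_i-1}(P_{je_i}-P_{(j+1)e_i}).
\]
Multiplying these $k$ decompositions shows that $P_0$ is the orthogonal sum of the projections
\[
R_n:=P_n\prod_{\{i\,:\,n_i<N_i\}}(1-P_{n+e_i}),\qquad 0\le n\le N.
\]
For $\mu\in\La^n$ we have $P_{n+e_i}t_\mu=t_\mu P_{e_i}$, so $R_n=\sum_{\mu\in\La^n}t_\mu\Delta_nt_\mu^*$. Since $\Delta_n$ commutes with the vertex projections, $t_\mu\Delta_nt_\mu^*$ is the projection onto $t_\mu K_{n,s(\mu)}$.
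\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:compare}]
Write $a=\sum_{\zeta\in Z}c_\zeta\zeta$, where $Z$ is a finite set of zigzags of degree $0$, and apply Lemma~\ref{lem:wold} with $N:=\bigvee_{\zeta\in Z}n(\zeta)$. For $\lambda,\mu\in\La$, let $a(\lambda,\mu)$ be the sum of the $c_\zeta$ for which $\mu\in\dom\zeta$ and $\zeta(\mu)=\lambda$.

Let $n\le N$, $\mu\in\La^nw$ and $\zeta\in Z$. If $\mu\in\dom\zeta$, then $t_\zeta t_\mu=t_{\zeta(\mu)}$ and $\zeta(\mu)\in\La^nw$. We claim that
\begin{equation}\label{eq:kill}
\mu\notin\dom\zeta\quad\text{implies}\quad t_{\zeta\mu}K_{n,w}=0.
\end{equation}
We may suppose that $\zeta\mu\ne0$. Its domain is $\{\nu:\mu\nu\in B(\zeta)\La\}$, so $n(\zeta\mu)=(n(\zeta)\vee n)-n$. This is nonzero because $w\notin\dom(\zeta\mu)$. Choose $i$ with $n(\zeta\mu)_i>0$. Then $n_i<n(\zeta)_i\le N_i$ and $t_{\zeta\mu}^*t_{\zeta\mu}\le P_{n(\zeta\mu)}\le P_{e_i}$, which proves \eqref{eq:kill}.

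It follows that $t_a$ leaves each of the spaces
\[
\bigoplus_{\mu\in\La^nw}t_\mu K_{n,w}\cong\ell^2(\La^nw)\otimes K_{n,w}
\]
invariant, and acts there as $(a(\lambda,\mu))_{\lambda,\mu}\otimes1$. It vanishes on $(1-P_0)H$. So $\|t_a\|$ is the supremum of the norms of the matrices $a_F:=(a(\lambda,\mu))_{\lambda,\mu\in F}$, where $F$ is a finite subset of some $\La^nw$ with $n\le N$ and $K_{n,w}\ne0$.

Fix such an $F$, and let $Q:=Q_w^Y$, where
\[
Y:=\{\zeta\mu:\zeta\in Z,\ \mu\in F\setminus\dom\zeta,\ \zeta\mu\ne0\}.
\]
By \eqref{eq:kill}, $t_Q$ is the identity on $K_{n,w}$, so $\rho(Q)\neq0$. Hence the elements $\Theta_{\lambda,\mu}:=\rho(\lambda Q\mu^{-1})$ for $\lambda,\mu\in F$ are nonzero matrix units. For $\zeta\in Z$ and $\mu\in F$, the product $\zeta\mu Q$ equals $\zeta(\mu)Q$ if $\mu\in\dom\zeta$, and is $0$ otherwise. Thus $\lambda^{-1}a\mu Q=a(\lambda,\mu)Q$ for $\lambda,\mu\in F$. With $\Theta:=\sum_{\lambda\in F}\Theta_{\lambda,\lambda}$, we obtain
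\[
\|a_F\|=\Big\|\sum_{\lambda,\mu\in F}a(\lambda,\mu)\Theta_{\lambda,\mu}\Big\|=\|\Theta\rho(a)\Theta\|\le\|\rho(a)\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Suppose that $Q=Q_v^Y$ and $s_Q\ne0$. By (iv), $Y$ is not exhaustive, so there exists $\xi\in v\La$ with $\zeta\xi=0$ for all $\zeta\in Y$. Then $\xi^{-1}Q\xi=s(\xi)$, and hence $\rho(Q)\ne0$. So Proposition~\ref{prp:compare} applies to the family $\{s_\lambda\}$. For the last statement, given $\pi$, take $\rho(a)=\pi(s_a)$.
\end{proof}

\section{The uniqueness theorems}\label{sec:uniqueness}

We write $\mu\sim\nu$ if $s(\mu)=s(\nu)$ and the paths $\mu\tau$ and $\nu\tau$ have a common extension for every $\tau\in s(\mu)\La$. These are the cycline pairs of \cite{BNR,St}. If $\mu\sim\nu$ and $d(\mu)=d(\nu)$, then $\mu=\nu$. For $v\in\La^0$, let $\Per(v)$ be the subgroup of $\ZZ^k$ generated by
\[
\{d(\nu)-d(\mu):\mu,\nu\in\La v,\ \mu\sim\nu\}.
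\]
The idea of attaching unitaries to periods comes from \cite{DY,CKSS}.

\begin{lemma}\label{lem:unitaries}
Let $v\in\La^0$.
\begin{itemize}
\item[(i)] If $\mu,\nu\in\La v$ and $\mu\sim\nu$, then $\mu x=\nu x$ for all $x\in\Omega$ with $r(x)=v$.
\item[(ii)] There is a homomorphism $p\mapsto u_v^p$ of $\Per(v)$ into the unitary group of $s_vC^*(\La)s_v$ such that $u_v^{d(\nu)-d(\mu)}=s_\mu^*s_\nu$ whenever $\mu,\nu\in\La v$ and $\mu\sim\nu$.
\item[(iii)] This homomorphism induces an isomorphism of $C^*(\Per(v))$ onto $A_v:=\clsp\{u_v^p:p\in\Per(v)\}$, and $\Phi|_{A_v}$ is the canonical trace multiplied by $s_v$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $\sigma\in\mu x$. Choose $\tau\in x$ such that $\mu\tau\in\sigma\La$ and $\tau$ decides $\sigma^{-1}\nu$. Since $\mu\tau$ and $\nu\tau$ have a common extension, $\tau\La$ meets $\dom(\sigma^{-1}\nu)$. Hence $\tau\in\dom(\sigma^{-1}\nu)$, and $\sigma\in\nu x$. By symmetry, $\mu x=\nu x$.

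For (ii), given $p\in\ZZ^k$, let $U_p$ be the set of $u\in s_vC^*(\La)s_v$ such that $\pi_S(u)=S_v$ and $\gamma_z(u)=z^pu$ for all $z$. If $u,u'\in U_p$, then $(u-u')^*(u-u')$ lies in the core and in $\ker\pi_S$, so $u=u'$ by Theorem~\ref{thm:core}. We have $U_pU_q\subset U_{p+q}$, $U_p^*=U_{-p}$ and $U_0=\{s_v\}$. If $\mu\sim\nu$ in $\La v$, then $S_\mu=S_\nu$ by (i), so $s_\mu^*s_\nu\in U_{d(\nu)-d(\mu)}$. Thus $U_p$ has exactly one element $u_v^p$ for each $p\in\Per(v)$, and (ii) follows.

Finally, $\Phi(u_v^p)=\delta_{p,0}s_v$. Since $s_v\neq0$ and the canonical trace on $C^*(\Per(v))$ is faithful, this gives (iii).
\end{proof}

\subsection{The general uniqueness theorem}

\begin{theorem}\label{thm:main}
Let $\La$ be a $k$-graph, and let $V$ be a set of vertices such that $w\La V\ne\emptyset$ for every $w\in\La^0$ (for example, $V=\La^0$). For a homomorphism $\pi$ of $C^*(\La)$, the following are equivalent:
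\begin{itemize}
\item[(a)] $\pi$ is injective;
\item[(b)] $\pi$ is injective on $A_v$ for every $v\in V$;
\item[(c)] for every $v\in V$ we have $\pi(s_v)\neq0$ and, if $\Per(v)$ is nonzero with basis $p_1,\dots,p_l$, the joint spectrum of $\pi(u_v^{p_1}),\dots,\pi(u_v^{p_l})$ in $\pi(A_v)$ is $\TT^l$.
\end{itemize}
\end{theorem}

The proof adapts the compression arguments of \cite{RSY,LS}. Where those arguments use aperiodicity to remove all the terms of nonzero degree, we remove only the terms which do not come from periods.

\begin{lemma}\label{lem:compress}
Let $Z\subset\Zz$ be finite. Every path has an extension $\lambda\in\La V$ such that, for each $\zeta\in Z$, either $\lambda^{-1}\zeta\lambda=0$, or $\lambda\in\dom\zeta$ and $\lambda\sim\zeta(\lambda)$.
\end{lemma}

\begin{proof}
Each alternative passes from $\lambda$ to its extensions, and every path has an extension in $\La V$. So it suffices to treat one $\zeta$ and to ignore $V$. Extend the given path to a path $\lambda$ which decides $\zeta$. If $\lambda\notin\dom\zeta$, then $\zeta\lambda=0$. If $\lambda\in\dom\zeta$ and $\lambda\not\sim\zeta(\lambda)$, then there exists $\tau$ such that $\lambda\tau$ and $\zeta(\lambda\tau)=\zeta(\lambda)\tau$ have no common extension, and $\lambda\tau$ satisfies the first alternative.
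\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:unitaries}(iii), there is an isomorphism of $A_v$ onto $C(\TT^l)$ taking the $u_v^{p_j}$ to the coordinate functions. So (b) and (c) are equivalent, and clearly (a) implies (b).

Assume (b), and suppose that $a$ is a nonzero positive element of $\ker\pi$. Then $\Phi(a)\ne0$, and $\pi_S(\Phi(a))\neq0$ by Theorem~\ref{thm:core}. So there exists $x\in\Omega$ such that the state $\phi:=(\pi_S(\Phi(\cdot))e_x\mid e_x)$ satisfies $\phi(a)>0$. Put $\epsilon:=\phi(a)/2$, and choose a finite sum $b=\sum_{\zeta\in Z}c_\zeta s_\zeta$ with $\|a-b\|<\epsilon$. Then $|\phi(b)|>\epsilon$ and $\|\pi(b)\|<\epsilon$.

Choose $\lambda_0\in x$ which decides every $\zeta\in Z$. Let $\lambda$ be an extension of $\lambda_0$ as in Lemma~\ref{lem:compress} (it need not belong to $x$), and let $v:=s(\lambda)$. With $Z':=\{\zeta\in Z:\lambda\in\dom\zeta,\ \lambda\sim\zeta(\lambda)\}$, we have
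\[
s_\lambda^*bs_\lambda=\sum_{\zeta\in Z'}c_\zeta s_\lambda^*s_{\zeta(\lambda)}=\sum_{\zeta\in Z'}c_\zeta u_v^{d(\zeta)}\in A_v.
\]

Suppose that $\zeta\in Z$ has degree $0$. Since $\lambda_0$ decides $\zeta$, the conditions that $\zeta$ is defined at $x$, that $\lambda_0\in\dom\zeta$, and that $\lambda\in\dom\zeta$ are equivalent. When they hold,
\[
\zeta x=x\iff\zeta(\lambda_0)=\lambda_0\iff\zeta(\lambda)=\lambda\iff\zeta\in Z';
\]
the first equivalence holds because $x$ contains only one path of degree $d(\lambda_0)$, and the second by the factorisation property. Hence $\Phi(s_\lambda^*bs_\lambda)=\phi(b)s_v$. Now (b) gives
\[
\epsilon<|\phi(b)|\le\|s_\lambda^*bs_\lambda\|=\|\pi(s_\lambda^*bs_\lambda)\|\le\|\pi(b)\|<\epsilon,
\]
which is a contradiction.
\end{proof}

\subsection{The gauge-invariant uniqueness theorem}

\begin{cor}\label{cor:giut}
Let $\La$ be a $k$-graph, and let $\pi$ be a homomorphism of $C^*(\La)$ with $\pi(s_v)\ne0$ for all $v$. If there is an action $\theta$ of $\TT^k$ on $\pi(C^*(\La))$ with $\theta_z\circ\pi=\pi\circ\gamma_z$ for all $z$, then $\pi$ is injective.
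\end{cor}

\begin{proof}
The kernel of $\pi$ is invariant under $\gamma$, and hence under $\Phi$. If it contained a nonzero positive element of $A_v$, it would contain $s_v$ by Lemma~\ref{lem:unitaries}(iii). So Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{The Cuntz-Krieger uniqueness theorem}

Following \cite{LS}, we call $\La$ \emph{aperiodic} if $\mu\sim\nu$ implies $\mu=\nu$. Equivalently, $\Per(v)=\{0\}$ for all $v$.

\begin{cor}\label{cor:ckut}
A $k$-graph $\La$ is aperiodic if and only if every homomorphism of $C^*(\La)$ which is nonzero on all the $s_v$ is injective.
\end{cor}

\begin{proof}
If $\La$ is aperiodic, then $A_v=\CC s_v$, and Theorem~\ref{thm:main} applies. If $\mu\sim\nu$ and $\mu\ne\nu$, then $d(\mu)\neq d(\nu)$, so the gauge action shows that $s_\mu\ne s_\nu$. But $S_\mu=S_\nu$ by Lemma~\ref{lem:unitaries}(i), so $\pi_S$ is not injective.
\end{proof}

\begin{cor}\label{cor:simple}
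The algebra $C^*(\La)$ is simple if and only if $\La$ is aperiodic and, for all $v,w\in\La^0$, there is a finite exhaustive set $Y\subset\Zz v$ of zigzags with range $w$.
\end{cor}

\begin{proof}
Suppose that both conditions hold. By Corollary~\ref{cor:ckut}, a nonzero ideal contains some $s_w$. Given $v$ and the corresponding $Y$, it contains $s_\zeta^*s_\zeta=s_\zeta^*s_ws_\zeta$ for $\zeta\in Y$, and hence contains $s_v$ by (iv). So it is all of $C^*(\La)$.

If $C^*(\La)$ is simple, then $\La$ is aperiodic by Corollary~\ref{cor:ckut}. Since $s_v$ lies in the ideal generated by $s_w$, there is a finite sum $b=\sum_jb_js_{\zeta_j}$ with $b_j\in C^*(\La)$, $r(\zeta_j)=w$, $s(\zeta_j)=v$ and $\|s_v-b\|<1$. If $\{\zeta_j\}$ were not exhaustive, there would exist $\xi\in v\La$ with $bs_\xi=0$, and then $1=\|(s_v-b)s_\xi\|<1$.
\end{proof}

\section{Comparing arbitrary families}\label{sec:spectrum}

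We now drop relation (iv), and allow vertex projections to vanish. Two families $t$ and $t'$ generate \emph{canonically isomorphic} $C^*$-algebras if $t_\lambda\mapsto t'_\lambda$ extends to an isomorphism.

\begin{dfn}
The \emph{spectrum} $\Spec(t)$ of a Toeplitz family $t$ is the set of $(x,z)\in W\times\TT^k$ for which there is a sequence of unit vectors $h_m$ such that, for $\zeta\in\Zz$,
\begin{align*}
t_\zeta h_m&\to0&&\text{if $\zeta$ is not defined at $x$, and}\\
t_\zeta h_m-z^{d(\zeta)}h_m&\to0&&\text{if $\zeta x=x$.}
\end{align*}
\end{dfn}

For $(x,z)\in W\times\TT^k$, let $[x]$ be the orbit of $x$ under the zigzags, and let $S^{x,z}$ be the Toeplitz family $\{z^{d(\lambda)}S^{[x]}_\lambda\}$ on $\ell^2([x])$. It is irreducible, because the range projections separate the basis vectors and the zigzags act transitively on them.

\begin{theorem}\label{thm:spectrum}
Let $\La$ be a $k$-graph, and let $t$ and $t'$ be Toeplitz $\La$-families. Then
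\begin{equation}\label{eq:norm}
\|t_a\|=\sup\{\|S^{x,z}_a\|:(x,z)\in\Spec(t)\}\quad\text{for all }a\in\CC\Zz,
\end{equation}
where $\sup\emptyset=0$. There is a homomorphism of $C^*(t)$ taking each $t_\lambda$ to $t'_\lambda$ if and only if $\Spec(t')\subset\Spec(t)$. In particular, $C^*(t)$ and $C^*(t')$ are canonically isomorphic if and only if $\Spec(t)=\Spec(t')$.
\end{theorem}

For finitely aligned $\La$ there is an amenable Hausdorff groupoid model, and this is close to the descriptions of primitive ideals in \cite{CKSS,SW,CN2}. In general we use Proposition~\ref{prp:compare} in place of amenability. We need three lemmas.

\begin{lemma}\label{lem:weak}
We have $(x,z)\in\Spec(t)$ if and only if $\|S^{x,z}_a\|\le\|t_a\|$ for all $a\in\CC\Zz$.
\end{lemma}

\begin{proof}
Let $(x,z)\in\Spec(t)$, with vectors $h_m$. We claim that
\begin{equation}\label{eq:states}
(t_\zeta h_m\mid h_m)\to(S^{x,z}_\zeta e_x\mid e_x)\quad\text{for all }\zeta\in\Zz.
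\end{equation}
This is clear unless $\zeta$ is defined at $x$ and $\zeta x\ne x$. In that case the right-hand side is $0$, and some path $\lambda$ lies in exactly one of $x$ and $\zeta x$. Put $\eta:=\lambda^{-1}\zeta$. If $\lambda\in x$, then $t_\lambda t_\lambda^*h_m-h_m\to0$ and $t_\eta h_m\to0$. If $\lambda\in\zeta x$, then $t_\eta^*t_\eta h_m-h_m\to0$ and $t_\lambda^*h_m\to0$. Since $\zeta\eta^{-1}\eta=\lambda\eta$, in both cases $(t_\zeta h_m\mid h_m)$ has the same limit as $(t_\eta h_m\mid t_\lambda^*h_m)$, namely $0$. This proves \eqref{eq:states}. Hence for $a,b\in\CC\Zz$,
\[
\|S^{x,z}_aS^{x,z}_be_x\|=\lim_m\|t_at_bh_m\|\le\|t_a\|\,\|S^{x,z}_be_x\|,
\]
and $\|S^{x,z}_a\|\le\|t_a\|$ because $e_x$ is cyclic.

Conversely, suppose that $t_a\mapsto S^{x,z}_a$ extends to a homomorphism of $C^*(t)$, and let $v:=r(x)$. List as $b_1,b_2,\dots$ the elements $\zeta v$ for $\zeta$ not defined at $x$, and the elements $\zeta-z^{d(\zeta)}v$ for $\zeta x=x$. Each $S^{x,z}_{b_j}$ annihilates $e_x$, and $S_v^{x,z}$ fixes it, so the inequality $\sum_{j\le m}t_{b_j}^*t_{b_j}\ge t_v/m$ cannot hold. Since $b_j=b_jv$, there is a unit vector $h_m$ in the range of $t_v$ with $\sum_{j\le m}\|t_{b_j}h_m\|^2<1/m$. These vectors show that $(x,z)\in\Spec(t)$.
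\end{proof}

The next lemma is a well-known fact about actions of compact groups.

\begin{lemma}\label{lem:orbit}
Let $\gamma$ be a strongly continuous action of $\TT^k$ on a $C^*$-algebra $\Aa$, and let $I$ and $J$ be primitive ideals with $\bigcap_z\gamma_z(I)=\bigcap_z\gamma_z(J)$. Then $I=\gamma_z(J)$ for some $z$.
\end{lemma}

\begin{proof}
Suppose that $I$ contains no $\gamma_z(J)$. For each $z$, choose a positive $a_z\in\gamma_z(J)$ with $\|a_z+I\|=1$, and an open neighbourhood $U_z$ of $z$ such that $\|a_z+\gamma_y(J)\|<1/2$ for $y\in U_z$. Then $(a_z-1/2)_+$ belongs to $J_z:=\bigcap_{y\in U_z}\gamma_y(J)$, so $J_z\not\subset I$. Finitely many $U_z$ cover $\TT^k$, and the intersection of the corresponding $J_z$ lies in $I$. This is impossible because $I$ is prime.

So $\gamma_z(J)\subset I$ for some $z$, and similarly $\gamma_y(I)\subset J$ for some $y$. With $g:=zy$ we have $\gamma_g(I)\subset\gamma_z(J)\subset I$. Since $g^{-1}$ is a limit of positive powers of $g$, we also have $\gamma_{g^{-1}}(I)\subset I$, and both inclusions are equalities.
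\end{proof}

\begin{lemma}\label{lem:irreducible}
If $t$ is a nonzero irreducible Toeplitz family, then there exists $(x,z)\in W\times\TT^k$ such that $\|t_a\|=\|S^{x,z}_a\|$ for all $a\in\CC\Zz$.
\end{lemma}

\begin{proof}
The commutative $C^*$-algebra $D:=\clsp\{t_\zeta^*t_\zeta:\zeta\in\Zz\}$ acts nondegenerately, so a unit vector gives a probability measure on its characters. By \eqref{eq:spatial}, almost every character $\phi$ has the following property:
\begin{itemize}
\item[(1)] if $\phi(t_\zeta^*t_\zeta)=1$, then $\phi(t_\beta t_\beta^*)=1$ for some $\beta\in B(\zeta)$.
\end{itemize}
Let $Q$ be a gap projection with $t_Q\ne0$. The ranges of the partial isometries $t_\eta^*t_Q$ for $\eta\in\Zz$ span a nonzero invariant subspace, so the projections $t_\eta^*t_Qt_\eta\in D$ have supremum $1$. There are only countably many gap projections, so almost every $\phi$ also satisfies:
\begin{itemize}
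\item[(2)] if $Q$ is a gap projection and $t_Q\neq0$, then $\phi(t_\eta^*t_Qt_\eta)=1$ for some $\eta\in\Zz$.
\end{itemize}

Fix such a $\phi$, and let $x:=\{\lambda:\phi(t_\lambda t_\lambda^*)=1\}$. By (1), $\phi(t_\zeta^*t_\zeta)=1$ if and only if $x$ meets $\dom\zeta$. So $x$ is nonempty, and it clearly contains the initial segments of its elements. If $\lambda,\mu\in x$, then taking $\zeta=\lambda\lambda^{-1}\mu\mu^{-1}$ shows that $x$ meets $\lambda\La\cap\mu\La$. Thus $x$ is a filter, and $\phi(t_a)=(S^{x,1}_ae_x\mid e_x)$ for $a$ in the span of the $\zeta^{-1}\zeta$. In particular,
\[
\phi(t_\eta^*t_Qt_\eta)=\|S^{x,1}_QS^{x,1}_\eta e_x\|^2
\]
for every $\eta\in\Zz$ and every gap projection $Q$. Since $e_x$ is cyclic, this and (2) show that $t_Q=0$ if and only if $S^{x,1}_Q=0$. Two applications of Proposition~\ref{prp:compare} now give $\|t_a\|=\|S^{x,1}_a\|$ for all $a\in\CC\Zz_0$.

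Let $\Aa$ be the enveloping $C^*$-algebra of $\CC\Zz$. It has a gauge action, which we again call $\gamma$, and $\CC\Zz_0$ is dense in $\Aa^\gamma$. The kernels $I$ and $J$ of $t$ and $S^{x,1}$ are primitive ideals of $\Aa$, and we have shown that $I\cap\Aa^\gamma=J\cap\Aa^\gamma$. An element $a$ belongs to $\bigcap_z\gamma_z(I)$ if and only if $\int\gamma_z(a^*a)\,dz\in I$, and similarly for $J$. So Lemma~\ref{lem:orbit} gives $z$ with $I=\gamma_{z^{-1}}(J)$, which is the kernel of $S^{x,z}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
By Lemma~\ref{lem:weak}, the right-hand side of \eqref{eq:norm} is at most $\|t_a\|$. For the reverse inequality, note that $t$ is a direct sum of cyclic Toeplitz families and a zero family, and that the spectrum of each summand lies in $\Spec(t)$. So we may assume that $t$ acts nondegenerately on a separable Hilbert space. Then the identity representation of the separable $C^*$-algebra $C^*(t)$ is a direct integral of irreducible representations $\pi^y$ \cite[Theorem~8.5.2]{Dix}.

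For each $\zeta$, the partial sums in \eqref{eq:spatial} for $t$ form an increasing sequence of projections with limit $t_\zeta^*t_\zeta$. By monotone convergence, the same is true in almost every fibre. Since $\Zz$ is countable, Lemma~\ref{lem:rep} shows that $\{\pi^y(t_\lambda)\}$ is a nonzero irreducible Toeplitz family for almost every $y$. For such $y$, Lemma~\ref{lem:irreducible} gives $(x,z)$ with $\|S^{x,z}_b\|=\|\pi^y(t_b)\|\le\|t_b\|$ for all $b\in\CC\Zz$, and $(x,z)\in\Spec(t)$ by Lemma~\ref{lem:weak}. Since $\|t_a\|$ is the essential supremum of the $\|\pi^y(t_a)\|$, this proves \eqref{eq:norm}.

If $\Spec(t')\subset\Spec(t)$, then \eqref{eq:norm} gives $\|t'_a\|\le\|t_a\|$ for all $a$, and hence the required homomorphism. The converse follows from Lemma~\ref{lem:weak}.
\end{proof}

\appendix

\section{The failure of polynomial relations}\label{app:poly}

Any system of Cuntz-Krieger relations should include Definition~\ref{dfn:CK}(i) and (ii), together with
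\begin{equation}\label{eq:minimal}
t_\lambda^*t_\lambda=t_{s(\lambda)},\qquad\text{and}\qquad t_\lambda^*t_\mu=0\ \text{ if }\lambda\La\cap\mu\La=\emptyset.
\end{equation}
A \emph{polynomial relation} is an equation which sets a finite linear combination of words in the $t_\lambda$ and $t_\lambda^*$ equal to zero. The relations of \cite{RSY} and \cite{Sp} are of this kind.

\begin{theorem}\label{thm:nogo}
There is an aperiodic $2$-graph with six vertices which has the following property. Let $R$ be any set of polynomial relations which includes Definition~\ref{dfn:CK}(i), (ii) and \eqref{eq:minimal}, and which has a solution in a $C^*$-algebra with all vertex projections nonzero. Then $R$ has two such solutions whose $C^*$-algebras both carry gauge actions but are not canonically isomorphic.
\end{theorem}

The graph comes from a construction which encodes a group action in the factorisation rules. Let $G$ be a group generated by $g_1,\dots,g_n$ and acting on a countably infinite set $X$, and put $g_0:=1$. The $2$-graph $\La(G,X)$ has vertices $v_0,\dots,v_n,a,b,w$. For $0\le j\le n$ and $y\in X$ it has edges
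\[
\lambda_j\in v_j\La^{e_1}a,\qquad \mu_j\in v_j\La^{e_2}b,\qquad \alpha_y\in a\La^{e_2}w,\qquad \beta_y\in b\La^{e_1}w,
\]
and its only other paths are the squares
\[
\mu_j\beta_y=\lambda_j\alpha_{g_jy}.
\]
The factorisation property holds because each $g_j$ is a bijection of $X$. For $n=0$ this graph appears in \cite[Example~12.7]{Sp}.

Put $h(w)=0$, $h(b)=e_1$, $h(a)=e_2$ and $h(v_j)=e_1+e_2$, so that $d(\sigma)=h(r(\sigma))-h(s(\sigma))$ for all paths $\sigma$. Paths with the same range and source therefore have the same degree, and $\La(G,X)$ is aperiodic. Moreover, for every family satisfying (i) and (ii), conjugation by $\sum_vz^{h(v)}t_v$ is a gauge action.

The boundary paths are the sets of initial segments of the paths in $\La w$, so we view $S$ as acting on $\ell^2(\La w)$. The zigzag
\[
\kappa_j:=\mu_0^{-1}\lambda_0\lambda_j^{-1}\mu_j
\]
has degree $0$ and domain $\{\beta_y:y\in X\}$, and sends $\beta_y$ to $\beta_{g_jy}$.

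\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Let $G$ be the free group on $g_1,g_2$, acting on itself by left translation, and let $\La=\La(G,G)$.

We first show that $S$ satisfies $R$. Let $t$ be a solution of $R$ on Hilbert space with $t_w\neq0$, and let $\xi$ be a unit vector in the range of $t_w$. A path $\nu\in\La w$ has no proper extensions, so every $\sigma\in\La$ either is an initial segment of $\nu$ or has no common extension with it. By \eqref{eq:minimal}, the vectors $t_\nu\xi$ for $\nu\in\La w$ are orthonormal, and $t_\sigma^*t_\nu\xi$ is $t_{\nu'}\xi$ if $\nu=\sigma\nu'$ and $0$ otherwise. So these vectors span a reducing subspace on which $t$ is unitarily equivalent to $S$. Hence $S$ satisfies $R$.

Label the basis vectors for $\alpha_y$, $\beta_y$ and $\mu_j\beta_y$ by their range and by $y$. This identifies $\ell^2(\La w)$ with $\CC e_w\oplus(\CC^5\otimes\ell^2(G))$. Writing $E_{v,v'}$ for the matrix units and $L$ for the left regular representation of $G$, we have $S_v=E_{v,v}\otimes1$ for $v\neq w$, and
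\[
S_{\mu_j}=E_{v_j,b}\otimes1,\qquad S_{\lambda_j}=E_{v_j,a}\otimes L_{g_j}^*.
\]
The remaining $S_\sigma$ have rank one. Thus every $S_\sigma$ lies in the $*$-algebra $M_5(\CC G)+\mathcal F$, where $\mathcal F$ is the ideal of finite-rank operators. Since $G$ is infinite, no nonzero operator which commutes with the right translations is compact, and so $M_5(\CC G)\cap\mathcal F=\{0\}$. The trivial character of $G$ therefore induces a homomorphism $\chi:M_5(\CC G)+\mathcal F\to M_5(\CC)$ which vanishes on $\mathcal F$.

The family $T_\sigma:=S_\sigma\oplus\chi(S_\sigma)$ satisfies every polynomial relation which $S$ does. So $S$ and $T$ are solutions of $R$ with nonzero vertex projections and with gauge actions. Consider the polynomial $f:=\kappa_1+\kappa_1^{-1}+\kappa_2+\kappa_2^{-1}$. Kesten's theorem \cite{Ke} gives
\[
\|S_f\|=\|L_{g_1}+L_{g_1}^*+L_{g_2}+L_{g_2}^*\|=2\sqrt3,
\]
whereas $\chi(S_f)=4E_{b,b}$, so $\|T_f\|=4$.
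\end{proof}

The same construction shows the limits of several other possible improvements.

\begin{example}
The core need not be AF. For an infinite finitely generated group $G$ and $\La=\La(G,G)$, the representation $\pi_S$ is faithful by Corollary~\ref{cor:ckut}. The corner $s_bC^*(\La)s_b$ lies in the core, and the description of $S$ above identifies it with $C_r^*(G)+\mathcal K(\ell^2(G))$, which has $C^*_r(G)$ as a subalgebra and as a quotient. So the core is not AF when $G=\ZZ$, is not nuclear when $G$ is not amenable, and is not exact when $G$ is one of the non-exact groups of \cite{Os}. We also see that a description of all the ideals of $C^*(\La)$, as opposed to the kernels of the $\pi_t$ covered by Theorem~\ref{thm:spectrum}, would have to include one for every such $C^*_r(G)$.
\end{example}

\begin{example}
Passing to the reduced algebra of Spielberg's boundary groupoid does not restore the uniqueness theorems. Let $G=(\ZZ/2\ZZ)^2$ and $X=X_1\sqcup X_2$, where each $X_j$ is infinite, and $g_j$ acts without fixed points on $X_j$ and trivially on the other set. Then $f:=\kappa_0-\kappa_1-\kappa_2+\kappa_1\kappa_2$ satisfies $S_f=0$. The domain of a zigzag with source $b$ either is a singleton or contains every $\beta_y$. So the units $\beta_y$ accumulate at a single unit of the groupoid, and two zigzags have the same germ there only if they agree on all but finitely many $\beta_y$. The four terms of $f$ have distinct germs at this unit, and hence $f$ is nonzero in the reduced algebra. Thus $S$, which is the regular representation at the unit $w$, is not faithful on that algebra.
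\end{example}

\begin{example}
Even with (iii) in force, we cannot restrict (iv) to finite exhaustive sets of paths as in \cite{RSY}. Take $n=0$, and add a new vertex with infinitely many edges of degree $e_1$ from it to $v_0$. The graph is still aperiodic, and all families still carry gauge actions. Every finite exhaustive set of paths now contains a vertex, so relation (iv) of \cite{RSY} is vacuous. But $b-\kappa_0$ vanishes in $S$, and does not vanish in the Toeplitz family $S^W$, where it fixes the basis vector for the filter $\{b\}$.
\end{example}

\section{Finitely aligned $k$-graphs and covariance algebras}\label{app:compare}

In \cite{RSY}, a set $E\subset v\La$ is called exhaustive if every path in $v\La$ has a common extension with some element of $E$. The relations used there are (i)--(iii) of Definition~\ref{dfn:CK}, and $\prod_{\lambda\in E}(t_v-t_\lambda t_\lambda^*)=0$ for finite exhaustive $E\subset v\La$.

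\begin{prop}\label{prp:FA}
If $\La$ is finitely aligned, then the Cuntz-Krieger families of Definition~\ref{dfn:CK} are the families on Hilbert space which satisfy the relations of \cite{RSY}. Moreover, each $A_v$ lies in the cycline subalgebra $C^*(\{s_\alpha s_\beta^*:\alpha\sim\beta\})$.
\end{prop}

\begin{proof}
Taking $Y=\{\lambda^{-1}:\lambda\in E\}$ in (iv) gives the last relation of \cite{RSY}. Conversely, if $Y\subset\Zz v$ is finite and exhaustive, then $E:=\bigcup_{\zeta\in Y}B(\zeta)$ is finite and exhaustive by Lemma~\ref{lem:base}. The paths in each $B(\zeta)$ have orthogonal range projections, so the product in (iv) equals $\prod_{\lambda\in E}(t_v-t_\lambda t_\lambda^*)$.

Suppose that $\mu\sim\nu$ and $(\alpha,\beta)\in\Lmin(\mu,\nu)$. For $\tau\in s(\alpha)\La$, the paths $\nu\alpha\tau$ and $\mu\alpha\tau=\nu\beta\tau$ have a common extension, and hence so do $\alpha\tau$ and $\beta\tau$. Thus $\alpha\sim\beta$, and (iii) puts $s_\mu^*s_\nu$ in the cycline subalgebra.
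\end{proof}

So Theorem~\ref{thm:main} implies the main theorem of \cite{BNR} and \cite[Theorem~5.1]{St}, and Corollary~\ref{cor:giut} implies \cite[Theorem~4.2]{RSY}. To recover \cite[Theorem~4.5]{RSY} from Corollary~\ref{cor:ckut}, note that a boundary path in the sense of \cite{RSY} has, for each $N\in\NN^k$, an initial segment $\xi$ such that $s(\xi)\La^{e_i}=\emptyset$ whenever $d(\xi)_i<N_i$. Such a $\xi$ decides every $\zeta$ with $n(\zeta)\le N$, so these boundary paths give elements of $\Omega$. Condition~(B) of \cite{RSY} provides at each $v$ such a path $x$ with $\mu x\ne\nu x$ for distinct $\mu,\nu\in\La v$, and hence implies aperiodicity by Lemma~\ref{lem:unitaries}(i).

Finally, let $\Oo$ be the covariance algebra of the product system over $\NN^k$ associated to $\La$ in \cite{RS}, with generators $o_\lambda$. We use two results of Sehnem. First, $\Oo$ has a gauge action, the $o_v$ are nonzero, and a homomorphism of $\Oo$ which is nonzero on every $o_v$ is injective on the fixed-point algebra \cite[Theorem~3.10]{Se1}. Second, since $\ZZ^k$ is amenable, $\Oo$ is the $C^*$-envelope of the tensor algebra \cite[Theorem~5.1]{Se2}. In particular, it is canonically a quotient of the $C^*$-algebra generated by the operators $e_\mu\mapsto e_{\lambda\mu}$ on $\ell^2(\La)$.

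\begin{prop}
For every $k$-graph $\La$, the map $o_\lambda\mapsto s_\lambda$ extends to an isomorphism of $\Oo$ onto $C^*(\La)$.
\end{prop}

\begin{proof}
The algebra $\CC\Zz$ acts on $\ell^2(\La)$, so by the second result $\lambda\mapsto o_\lambda$ extends to a homomorphism $a\mapsto o_a$ of $\CC\Zz$. Theorem~\ref{thm:core} gives $\|s_a\|\le\|o_a\|$ for $a\in\CC\Zz_0$. So the equivariant projection of $C^*(\{o_\lambda\oplus s_\lambda\})$ onto $\Oo$ is injective on the fixed-point algebra, and hence is injective. Composing its inverse with the other projection gives an equivariant surjection of $\Oo$ onto $C^*(\La)$. By the first result this too is injective on the fixed-point algebra, and hence is injective.
\end{proof}

\end{document}
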